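\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\DeclareMathOperator*{\med}{med}
\DeclareMathOperator*{\avg}{avg}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Strongly mixing sequences and their spectral densities]
{Strongly mixing stationary sequences and their spectral densities}
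\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60G10, 60G25, 42A61}

\begin{abstract}
We describe the spectral densities of all strongly mixing strictly stationary
sequences with finite non-zero variance. An even integrable function $f\ge0$ is
such a density if and only if, for some non-zero trigonometric polynomial $P$,
the function $|P|^2/f$ belongs to every $L^p$, $p<\infty$. The corresponding
problem for Gaussian sequences was solved by Helson and Sarason.
\end{abstract}

\maketitle

\section{Introduction}

Our purpose is to find out which functions can be the spectral density of a
stationary sequence satisfying the \emph{strong mixing} condition of Rosenblatt
\cite{Ros}. For Gaussian sequences the answer is classical. There mixing is a
statement about the angle between two subspaces of a weighted $L^2$ space, and
function theory applies. For other distributions this reduction breaks down.
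The mixing coefficient hardly notices an event of small probability, while such
an event can carry most of the variance of a linear combination. So the linear
past and future of a strongly mixing sequence need not become orthogonal.

Let us fix the terminology. For two $\sigma$-fields put
$$
\alpha(\mathcal A,\mathcal B)=\sup\{|\bP(A\cap B)-\bP(A)\bP(B)|:\
A\in\mathcal A,\ B\in\mathcal B\}.
$$
The word ``stationary'' will always mean strictly stationary. A stationary
sequence $X=(X_t)_{t\in\Z}$ is \emph{strongly mixing} if
$$
\alpha(n):=\alpha\bigl(\sigma(X_t:t\le0),\,\sigma(X_t:t\ge n)\bigr)
\longrightarrow0\qquad\text{as }n\to\infty .
$$
We write $\T=\R/\Z$, $e(\theta)=e^{2\pi i\theta}$ and
$\widehat c(\theta)=\sum_tc(t)e(-t\theta)$. A function $f\ge0$ on $\T$ is the
\emph{spectral density} of a real sequence $X$ with finite variance if
$\operatorname{Cov}(X_t,X_0)=\int_\T e(t\theta)f(\theta)\,d\theta$. It is even,
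and if $X$ is centered, then $\bE|(c*X)_0|^2=\int|\widehat c|^2f$ for every
finitely supported $c$.

Spectral conditions for strong mixing of Gaussian sequences were studied by
Kolmogorov and Rozanov \cite{KR} and by Ibragimov \cite{Ib}. The final result
was obtained in \cite{HS,Sar1}. We state it in terms of the space VMO of
functions of vanishing mean oscillation, see \cite{Sar2}.

\begin{thm}[Helson, Sarason]\label{t-HS}
A non-constant stationary Gaussian sequence is strongly mixing exactly when it
has a spectral density of the form $|P|^2e^\varphi$, with $P$ a non-zero
trigonometric polynomial and $\varphi$ a real function in VMO.
\end{thm}

The same class of densities appears for arbitrary distributions if $\alpha$ is
replaced by the maximal correlation, since that quantity dominates linear
correlations. Conditions of this kind are surveyed in
\cite[Sections 6, 7]{Br}; see \cite{Zh} for recent work on their interlaced
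version.

Much less seems to be known under strong mixing itself. A strongly mixing
sequence has a trivial tail, so it is purely non-deterministic. Hence, if its
variance is finite and non-zero, it has a spectral density $f$, and the Szeg\H o
condition $\log f\in L^1$ holds, see \cite[Chapter 17]{IL}. We know of no other
general restriction in the literature. Between the Szeg\H o class and the class
in Theorem \ref{t-HS} there is a lot of room.

\subsection{The main result}

\begin{thm}\label{t-main}
Let $f\ge0$ be an even integrable function on $\T$ with $\int f>0$. The
following statements are equivalent:
\begin{enumerate}
\item $f$ is the spectral density of a real strongly mixing stationary sequence;
\item there is a trigonometric polynomial $P\not\equiv0$ such that
$|P|^2/f\in L^p(\T)$ for all $p<\infty$;
\item $f\ge|P|^2e^\varphi$ a.e., where $P\not\equiv0$ is a trigonometric
polynomial and $\varphi$ is a real function in VMO.
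\end{enumerate}
\end{thm}

No rate of mixing is assumed here, and no moments beyond the second.

Condition 3 says that the admissible densities are just the majorants of the
Helson--Sarason densities. Thus strong mixing does not restrict the peaks or the
jumps of $f$. On the other hand, a non-Gaussian distribution gives no extra
freedom at the places where $f$ is small. Some examples are collected in
Section \ref{s-ex}.

\section{Plan of the proof}

We will prove the implications $1\Rightarrow2$, $2\Rightarrow3$,
$3\Rightarrow2$ and $2\Rightarrow1$. Of these, $3\Rightarrow2$ is immediate: by
the John--Nirenberg theorem \cite[Chapter VI]{Gar}, $e^{-\varphi}\in L^p$ for
all $p<\infty$ if $\varphi\in\mathrm{VMO}$.

Most of the work goes into $1\Rightarrow2$. In Section \ref{s-poly} we find the
polynomial $P$. Suppose that $f/|P|^2$ is very small on a set $E$. Then the part
of the sequence with frequencies in $E$ is small. In Section \ref{s-nec} we pass
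from $E$ to a whole arc by a Calder\'on--Zygmund construction, and we encode
this construction in a tree of filters. In Sections \ref{s-med} and
\ref{s-tree} we show that smallness travels from the leaves of such a tree to
its root. This can be done only in probability, so sums have to be replaced by
medians, and the times near large fluctuations have to be discarded. The two
remaining implications are proved in Section \ref{s-suff}.

Three known facts about $\alpha$ will be used.

(A) Let $F,G$ be random vectors in the unit ball of a Hilbert space, measurable
with respect to $\mathcal A$ and $\mathcal B$ respectively. Then
$|\bE\langle F,G\rangle-\langle\bE F,\bE G\rangle|\le
10\,\alpha(\mathcal A,\mathcal B)$, see \cite[Lemma 2.2]{DP}. It is essential
for us that the constant does not depend on the dimension.

(B) If the $\sigma$-fields $\mathcal A_j\vee\mathcal B_j$, $j\ge1$, are
independent, then $\alpha(\bigvee\mathcal A_j,\bigvee\mathcal B_j)\le
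\sum\alpha(\mathcal A_j,\mathcal B_j)$, see \cite[Section 5]{Br}.

(C) If $\mathcal A$ and $\mathcal B$ are generated by two jointly Gaussian
families, then $\alpha(\mathcal A,\mathcal B)$ is at most the supremum of the
correlations between their linear combinations, see \cite{KR}.

\section{Removing the polynomial factor}\label{s-poly}

In this section $X$ is a complex strongly mixing stationary sequence which is
\emph{symmetric}, that is, $-X$ has the same law as $X$. No moments are assumed.
We realize $X$ as the coordinate process on $\C^\Z$ and denote the shift by $T$.
A function of $X$ is \emph{odd} if it changes sign together with $X$. Put
$$
s_\ell(\theta)=\sum_{t=1}^\ell e(-t\theta)X_t ,
$$
and call a frequency $\theta$ \emph{tight} if the family of random variables
$\{s_\ell(\theta)\}_{\ell\ge1}$ is tight. The first lemma is a variant of the
coboundary theorem of K.~Schmidt \cite{Sch}.

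\begin{lm}\label{l-cob}
If $\theta$ is tight, then $X_t=X'_t-e(\theta)X'_{t-1}$, where
$X'_t=X'_0\circ T^t$, and $X'_0$ is odd and is measurable (up to null sets) with
respect to both $\sigma(X_t:t\le0)$ and $\sigma(X_t:t\ge1)$.
\end{lm}

\begin{proof}
Consider the random measures $N^{-1}\sum_{\ell\le N}\delta_{s_\ell(\theta)}$ as
elements of the dual of $L^1(\bP;C_0(\C))$, and let $\mu$ be a weak$^*$ limit
point. It is measurable with respect to $\sigma(X_t:t\ge1)$, and by tightness it
is a.s.\ a probability measure. Since
$s_{\ell+1}=e(-\theta)(X_1+s_\ell\circ T)$, the measure $\mu$ is the image of
$\mu\circ T$ under the isometry $x\mapsto e(-\theta)(X_1+x)$.

The minimizers of $x\mapsto\int(|x-y|-|y|)\,d\mu(y)$ form a point or a segment.
Let $-X'_0$ be its midpoint. This construction commutes with isometries, so
$X_1=X_1'-e(\theta)X_0'$.

The sums $\sum_{j=0}^{\ell-1}e(j\theta)X_{-j}$ are tight as well. In the same
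way they give a solution $X''$ of the same equation with $X_0''$ measurable with
respect to $\sigma(X_t:t\le0)$. The difference $\Delta=X_0'-X_0''$ satisfies
$\Delta\circ T=e(\theta)\Delta$, and so it is constant, because $T$ is mixing.
It remains to replace $X_0'$ by its odd part.
\end{proof}

\begin{lm}\label{l-poly}
If $\bP\{X_0\ne0\}>0$, then $X=\beta*X^*$, where $\beta\ne0$ is finitely
supported and $X^*$ is a symmetric strongly mixing stationary sequence without
tight frequencies.
\end{lm}

\begin{proof}
The sequence $X'$ of Lemma \ref{l-cob} is again symmetric and strongly mixing.
So we can apply the lemma repeatedly as long as there is a tight frequency, and
we only have to see that the procedure stops.

Let $X^*$ be obtained after $2m$ steps. Then $X^*_t$ is measurable with respect
to both $\sigma(X_j:j\le t)$ and $\sigma(X_j:j\ge t+2m)$. Let $F$ be the sign of
the first non-zero number among the real and imaginary parts of
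$X^*_0,\dots,X^*_m$, and let $F=0$ if there is none. Then $F$ is odd, and (A)
with $G=F$ gives $\bP\{F\ne0\}\le10\alpha(m)$. Since $X_{2m}$ is a linear
combination of $X_0^*,\dots,X^*_{2m}$, we get
$\bP\{X_0\ne0\}\le20\alpha(m)$. This is impossible for large $m$.
\end{proof}

\section{Necessity ($1\Rightarrow2$)}\label{s-nec}

Let $K\ge4$ and $\kappa=\sqrt K/40$. By a \emph{$K$-tree} we mean a finite rooted
tree with the following data. Each vertex $I$ has a scale
$L_I\in\{4,8,16,\dots\}$ and a finitely supported sequence $c_I$. Each vertex
$J$ other than the root also has a sequence $\chi_J$, supported in
$\{|t|<L_J\}$, with $\|\chi_J\|_2^2\le\kappa^2/L_J$. For every vertex $I$ which
is not a leaf we require
\begin{equation}\label{tree}
\sum_J\frac{L_I}{L_J}\le\frac1K,\qquad
\sum_J|\widehat\chi_J|^2\le K,\qquad c_I=\sum_J\chi_J*c_J,
\end{equation}
the sums being taken over the children of $I$.

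The following theorem is the core of the paper. Its constants do not depend on
the depth of the tree or on the number of scales in it.

\begin{thm}\label{t-tree}
For every $K$ there are $\eta_K,C_K>0$ with the following property. Let $X$ be a
complex symmetric stationary sequence. Let $0<\eta\le\eta_K$, $n\ge1$ and
$\gamma>0$ satisfy
\begin{equation}\label{gap}
\alpha(n)\le\eta^2,\qquad
\bE\min\Bigl(1,\gamma\sum_{t=1}^n|X_t|\Bigr)\le\eta^2 .
\end{equation}
Suppose that a $K$-tree with root $O$ satisfies $L_O\ge n$ and
\begin{equation}\label{small}
\sum_I\|c_I\|_\infty\le\gamma,\qquad
\sum_{I\text{ a leaf}}\bE|(c_I*X)_0|^2\le\frac\eta{16}.
\end{equation}
Then for $1\le\ell\le L_O$
\begin{equation}\label{root}
\bP\biggl\{\frac1{L_O}\sum_{|r|\le L_O}
\Bigl|\sum_{t=1}^\ell c_O(r-t)X_t\Bigr|^2>4\biggr\}\le C_K\eta .
\end{equation}
\end{thm}

We postpone the proof and first derive the implication $1\Rightarrow2$. For an
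arc $J$ with center $\theta_J$ put
$d_J(\theta)=|J|+\dist(\theta,\theta_J)$ and $p_J=(|J|/d_J)^2$. We need a simple
lemma about the Marcinkiewicz function $\sum p_J$.

\begin{lm}\label{l-prune}
Every finite family of disjoint arcs has a subfamily with at least half of the
total length for which $\sum p_J\le16$ on $\T$.
\end{lm}

\begin{proof}
Let $\Delta=\sum p_J$, the sum over the whole family. Keep the arcs $J$ that
contain a point $x_J$ with $\Delta(x_J)\le4$. Since $\int\Delta\le2\sum|J|$, the
other arcs have at most half of the total length. Given $\theta$, take the kept
arc $J$ with the least $d_J(\theta)$. For any kept arc $J'$ we have
$d_{J'}(x_J)\le d_{J'}(\theta)+d_J(\theta)\le2d_{J'}(\theta)$. Hence
$p_{J'}(\theta)\le4p_{J'}(x_J)$, and we sum over $J'$.
\end{proof}

\begin{proof}[Proof of $1\Rightarrow2$]
Subtract from the given sequence an independent copy of it. By (B) we get a
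symmetric strongly mixing sequence with density $2f$. By Lemma \ref{l-poly} it
equals $\beta*X$, where $X$ is symmetric, strongly mixing and has no tight
frequencies. Put $P=\widehat\beta$ and $g=2f/|P|^2$.

Fix $0<\e<1$ and $\theta_0\in\T$. We claim that for every sufficiently short
dyadic arc $O$ whose closure contains $\theta_0$ there is $c_0>0$ such that
\begin{equation}\label{goal}
\int_Eg\ge c_0|E|^{1+\e}\qquad\text{for all measurable }E\subset O .
\end{equation}
Taking $E=O\cap\{g<x\}$ we then get $|E|\le(x/c_0)^{1/\e}$, so $1/g\in L^p(O)$
for $p<1/\e$. Condition 2 follows by compactness.

Choose $K$ so large that $\kappa\ge6$ and $(\kappa/12)^2\ge(2K)^{1-\e}$. Since
$\theta_0$ is not tight, there is $\varrho>0$ such that
$\sup_\ell\bP\{|s_\ell(\theta_0)|>R\}>\varrho$ for all $R$. Choose
$\eta\le\eta_K$ with $C_K\eta<\varrho$, and then $n$ and $\gamma$ satisfying
\eqref{gap}. Next choose $\ell$ with
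$\bP\{|s_\ell(\theta_0)|>40/\gamma\}>\varrho$. Finally let $O$ be so short that
$L:=1/|O|\ge\max(4,n,\ell)$ and
\begin{equation}\label{large}
\bP\Bigl\{|s_\ell(\theta_0)|>\frac{40}\gamma,\quad
\frac{2\gamma\ell}L\sum_{t=1}^\ell|X_t|\le1\Bigr\}>\varrho .
\end{equation}
The function $g$ is locally integrable away from the zeros of $P$. So it is
enough to prove \eqref{goal} when $E$ is a non-empty finite union of dyadic arcs
at a positive distance from these zeros.

Let $\delta=|E|/|O|$, and let $M\ge0$ be the least integer with
$\delta(2K)^{M+1}\ge1$. The arc $O$ forms generation $0$. For $1\le m\le M$,
generation $m$ consists of the maximal dyadic arcs $J\subset O$ with
$|E\cap J|>\delta(2K)^m|J|$. These arcs are finite in number, they cover $E$,
and by maximality $|E\cap J|\le2\delta(2K)^m|J|$. Therefore the arcs of the next
generation inside an arc $I$ have total length at most $|I|/K$.

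Starting from $O$, apply Lemma \ref{l-prune} to the arcs of the next generation
inside each arc $I$ already kept. The arcs it selects are the children of $I$.
They carry at least a quarter of the measure of $E\cap I$. We obtain a tree
whose leaves lie in generation $M$ and cover a part of $E$ of measure at least
$4^{-M}|E|$. Put $L_J=1/|J|$ and
$$
\chi_J(t)=\frac\kappa{L_J}\Bigl(1-\frac{|t|}{L_J}\Bigr)_+e(t\theta_J),\qquad
\widehat\chi_J(\theta)=\kappa\Bigl(\frac{\sin\pi L_J(\theta-\theta_J)}
{L_J\sin\pi(\theta-\theta_J)}\Bigr)^2 .
$$
Then $\|\chi_J\|_2^2\le\kappa^2/L_J$,
$\widehat\chi_J^{\,2}\le3\kappa^2p_J$, and $\widehat\chi_J\ge\kappa/3$ on $J$.
In particular the two inequalities in \eqref{tree} hold.

Define $h_J=\sigma\one_{E\cap J}$ for the leaves and
$h_I=\sum_J\widehat\chi_Jh_J$ for the other vertices. Here $\sigma>0$ is chosen
so that $\int h_O=\gamma/4$. Each $h_I$ is non-negative and supported in $I$,
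and $\int h_I\ge(\kappa/3)\sum_J\int h_J$. Hence
\begin{equation}\label{mass}
\sum_I\int h_I\le\frac\gamma2,\qquad
\frac\gamma4\ge\sigma\Bigl(\frac\kappa{12}\Bigr)^M|E| .
\end{equation}

Suppose that $\sigma^2\int_Eg<\eta/16$. For each leaf $J$ approximate the
bounded function $h_J/P$ in $L^2((1+f)\,d\theta)$ by a trigonometric polynomial
$\widehat a_J$. Put $c_J=a_J*\beta$, and define the other $c_I$ by
\eqref{tree}. Then $\widehat c_I$ is close to $h_I$ in $L^1$ for all $I$. For a
leaf, $\bE|(c_J*X)_0|^2=2\int|\widehat a_J|^2f$ is close to
$\sigma^2\int_{E\cap J}g$. So \eqref{small} holds. By Theorem \ref{t-tree} and
Fatou's lemma, \eqref{root} is true for the limiting sequence
$c(t)=\int h_O(\theta)e(t\theta)\,d\theta$ in place of $c_O$.

For $|r|\le L/8$ and $1\le t\le\ell$ we have $|c(r)|\ge\gamma/8$ and
$|c(r-t)-e(-t\theta_0)c(r)|\le2\gamma\ell/L$. Thus on the event in
\eqref{large}
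$$
\Bigl|\sum_{t=1}^\ell c(r-t)X_t\Bigr|>5-1=4
$$
for at least $L/4$ values of $r$. This contradicts \eqref{root}.

So $\sigma^2\int_Eg\ge\eta/16$, and \eqref{mass} gives
$$
\int_Eg\ge\frac\eta{\gamma^2}\Bigl(\frac\kappa{12}\Bigr)^{2M}|E|^2
\ge\frac\eta{\gamma^2}(2K\delta)^{\e-1}|E|^2 ,
$$
which is \eqref{goal}.
\end{proof}

\section{Medians and random stopping}\label{s-med}

In this section and the next, $X$ and the tree are as in Theorem \ref{t-tree}.
The letter $C$ denotes constants that depend only on $K$.

We adjoin random variables $\upsilon_{L,u}$, where $u\in\Z$ and $L$ runs over
the scales of the tree. They are uniform on $[0,1]$, and independent of each
other and of $X$. Let $\cF_{\le t}$ and $\cF_{>t}$ be generated by the $X_u$ and
$\upsilon_{L,u}$ with $u\le t$ and $u>t$ respectively. By (B),
$\alpha(\cF_{\le t},\cF_{>t+n})\le\eta^2$. The shift $T$ acts on all these
variables. The word ``odd'' still refers to the change of sign of $X$ only.

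A \emph{field} is a family $\Phi=(\Phi_I(r))$ of random variables, indexed by
vertices $I$ and integers $r$, such that $\Phi_I(r)=\Phi_I(0)\circ T^r$. We
identify $\C$ with $\R^2$ and write $x\cdot y=\Re x\overline y$. Put
$$
\nu(\Phi)=\sum_I\bE\,\Phi_I(0),\qquad\|\Phi\|_\nu^2=\nu(|\Phi|^2).
$$

Fix $I$ and $r$, let $L=L_I$, and put $D(j,j')=\sum_{j<t\le j'}c_I(r-t)X_t$. The
letters $a$ and $b$ will always run over the two sets of $L$ integers
$$
r-4L\le a<r-3L,\qquad r+3L<b\le r+4L,
$$
and $\avg$ denotes the average over these sets. The median of $L$ real numbers
is the mean of the two middle ones. For complex numbers it is taken in each
coordinate. Define
\begin{equation}\label{xi}
\xi_I(r)=\med_aD(a,t)+\med_bD(t,b),\qquad|t-r|\le3L .
\end{equation}
The right side does not depend on $t$.

We also need a truncation of $D(a,b)$ that uses only the $X_t$ with $a<t\le b$.
It too is defined in each coordinate, so let $D$ be real. Let $m(a,b)$ be the
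$(L^2/16)$-th largest of the numbers $|D(a',b')|$ with $a'\ge a$, $b'\le b$,
where $a',b'$ belong to the same two sets. If there are fewer such numbers, let
$m(a,b)=0$. Put
$$
Z(a,b)=\operatorname{sign}D(a,b)\,\min\bigl(|D(a,b)|,m(a,b)\bigr).
$$
Returning to complex values, define
$$
z_I(r)=\avg_{a,b}Z(a,b),\qquad q_I(r)=\avg_{a,b}|Z(a,b)|^2 .
$$
The fields $\xi$ and $z$ are odd, and $q$ is even. Their values at $(I,r)$
depend only on the $X_t$ with $|t-r|\le4L_I$.

\begin{lm}\label{l-med}
We have $Z(a,b)\cdot D(a,b)\ge|Z(a,b)|^2$, $|z|^2\le q$ and $|\xi|^2\le16q$.
\end{lm}

\begin{proof}
Only the last inequality needs a proof. We can assume that $D$ is real and
$\xi>0$. Choose $L/2$ points $a$ and $L/2$ points $b$ at which $D(a,r)$,
respectively $D(r,b)$, is not less than its median. For all chosen pairs
$D(a,b)\ge\xi$. If $a$ is among the $L/4$ leftmost and $b$ among the $L/4$
rightmost chosen points, then also $m(a,b)\ge\xi$. So $Z(a,b)\ge\xi$ for at least
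$L^2/16$ pairs.
\end{proof}

Now we describe the stopping procedure. A \emph{cell} is an interval of integers
$S=[u,u+L)$, where $u\in\Z$ is arbitrary and $L$ is a scale of the tree. Put
$$
Q_S=\frac1L\sum_{r\in S}\ \sum_{I:\,L_I=L}q_I(r).
$$
The cell is \emph{marked} if $\upsilon_{L,u}\le\max(Q_S/L,\,2Q_S-1)$. Thus $Q_S$
and the mark depend only on variables with time index in $[u-5L,u+5L]$. An
unmarked cell has $Q_S<1$.

We say that $[u',u'+L')$ \emph{covers} $[u,u+L)$ if $L'>L$ and
$|u-u'|\le16(L'-L)$. A cell is \emph{alive} if no marked cell covers it. Define
the weights
$$
\la_S=\one_{\{S\text{ is alive}\}}\min(1,1/Q_S),\qquad
\la_I(r)=\frac1{L_I}\sum_{S\ni r,\ |S|=L_I}\la_S .
$$
So $\la$ is an even field with values in $[0,1]$. The quantity to be estimated
is
$$
\Sigma=\nu(\la q)=\sum_L\Sigma_L,\qquad\Sigma_L=\bE\,\la_SQ_S ,
$$
where $S$ is any cell of length $L$. The equality follows from stationarity.

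\begin{lm}\label{l-marks}
\textup{(i)} There is an event $\Omega_1$ with $\bP(\Omega_1^c)\le C\Sigma$ on
which $\la_I(r)=1$ for all $I$ and all $|r|\le4L_I$.

\textup{(ii)} The random variable $\cM=\sum_{S\ni0}|S|^{-1}\la_SQ_S$ satisfies
$\bE\cM^2\le7\Sigma$.
\end{lm}

\begin{proof}
(i) Let $\Omega_1$ be the event that no marked cell $[u,u+L)$ has $|u|\le17L$.
On this event all cells with $|u|\le5L$ are unmarked and alive, so their weights
equal $1$.

If $\Omega_1$ fails, take a longest marked cell $S=[u,u+L)$ with $|u|\le17L$.
All cells $[v,v+L)$ with $|v-u|\le L$ are alive. Indeed, a cell $[u',u'+L')$
covering one of them has $|u'|\le18L+16(L'-L)\le17L'$.

Suppose that $Q_S\le1/2$. Given $X$, such a cell is marked with probability
$Q_S/L$, independently of the longer cells. So for a given $L$ this case has
probability at most $35\Sigma_L$.

Suppose that $Q_S>1/2$. Then one half of $S$ contributes more than $1/4$ to
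$Q_S$. The cells of length $L$ containing this half are alive, and there are at
least $L/2$ of them. So the sum of $\la_{S'}Q_{S'}$ over the cells
$S'=[v,v+L)$ with $|v|\le18L$ is at least $L/8$. For a given $L$ this has
probability at most $8\cdot37\,\Sigma_L$. Summing over $L$ we get (i).

(ii) Let $\cM_L$ be the part of $\cM$ that comes from the cells of length $L$.
It is determined by $X$ and the marks of longer cells, and
$$
\cM_L\le m_L:=\frac1L\sum_{S\ni0,\ |S|=L}\min(Q_S,1)\le1 .
$$
Given $X$, the probability that no cell of length $L$ containing $0$ is marked
is at most $e^{-m_L}$. Such a cell covers all shorter cells containing $0$.
Hence, given $X$ and the marks of the cells longer than $L$, the expectation of
$\sum_{L'<L}\cM_{L'}$ is at most
$$
\sum_{L'<L}m_{L'}\exp\Bigl(-\sum_{L'<L''<L}m_{L''}\Bigr)\le3 .
$$
Expanding the square we get $\bE\cM^2\le7\,\bE\cM=7\Sigma$.
\end{proof}

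The next lemma is the reason for using random marks instead of a threshold for
the accumulated sum. Seen from a point of positive weight, the distant weights
on the right depend only on the future, and those on the left only on the past.

\begin{lm}\label{l-local}
Fix $I$ and $r$, and let $L=L_I$. On the event $\{\la_I(r)>0\}$ the following
holds.

\textup{(i)} If $J$ is a child of $I$ and $|r'-r|<L_J$, then $\la_J(r')=1$.

\textup{(ii)} If $r'>r+12L$, then $\la_I(r')$ does not change when we ignore the
marks of all cells $[u',u'+L')$ except those with $u'-5L'>r+5L$. If
$r'<r-12L$, the same is true with the condition $u'+5L'<r-5L$.
\end{lm}

\begin{proof}
There is an alive cell $S=[u,u+L)$ containing $r$.

(i) Since $L_J\ge4L$, every cell of length $L_J$ containing $r'$ covers $S$. So
it is unmarked. It is also alive, because covering is transitive.

(ii) Let $r'>r+12L$, and let a marked cell $[u',u'+L')$ cover a cell of length
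$L$ containing $r'$. It does not cover $S$, so $u'-u>16(L'-L)\ge8L'$. Hence
$u'-5L'>u+6L>r+5L$. If $r'<r-12L$, we get $u-u'>8L'$ in the same way, and
$u'+5L'<r-5L$.
\end{proof}

\section{Proof of Theorem \ref{t-tree}}\label{s-tree}

We are going to construct a field $Y$ and estimate $\nu(\la z\cdot Y)$ from both
sides. The upper estimate does not use mixing.

\begin{lm}\label{l-upper}
There is a field $Y$ with decompositions
$$
Y_I(r)=Y^-_{I,r}(t)+Y^+_{I,r}(t),\qquad|t-r|\le5L_I,
$$
compatible with the shift, such that $Y^-_{I,r}(t)$ is odd and
$\cF_{\le t}$-measurable, $Y^+_{I,r}(t)$ is odd and $\cF_{>t}$-measurable, and
\begin{equation}\label{incr}
Y^-_{I,r}(t)-Y^-_{I,r}(t-1)=c_I(r-t)X_t .
\end{equation}
If $\Sigma\le\eta$, then $\nu(\la|Y|^2)\le C\eta$ and
$\nu(\la z\cdot Y)\le\frac34\eta$.
\end{lm}

\begin{proof}
Define an operator on fields by $(\cR\Phi)_I=\sum_J\chi_J*\Phi_J$, the sum over
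the children of $I$. With respect to the norm $\|\cdot\|_\nu$, the operator
$\cR\cR^*$ acts on the $I$-th component as convolution with the sequence $k_I$
such that $\widehat k_I=\sum_J|\widehat\chi_J|^2$. By \eqref{tree},
$$
\|\cR\|^2\le K,\qquad
\|k_I\|_\infty\le\sum_J\frac{\kappa^2}{L_J}\le\frac1{1600\,L_I}.
$$
Let $\mathcal N$ be the operator of convolution with the restrictions of the
$k_I$ to $\{|t|\le12L_I\}$. Then $\|\mathcal N\|\le25/1600=1/64$. Let
$\Psi_I=c_I*X$ for the leaves and $\Psi_I=0$ for the other vertices. Put
$$
Y=\Psi+\cR\xi-16W,\qquad
W_I(r)=\sum_{|r'-r|>12L_I}k_I(r-r')\,\widetilde\la_{I,r}(r')\,z_I(r').
$$
Here $\widetilde\la_{I,r}(r')$ is the weight $\la_I(r')$ computed using only the
marks named in Lemma \ref{l-local} (ii).

Let $|t-r|\le5L_I$. The terms of $W_I(r)$ with $r'<r$ are
$\cF_{\le t}$-measurable, and those with $r'>r$ are $\cF_{>t}$-measurable. The
sum $\Psi_I(r)$ splits at $t$ in the obvious way. If $J$ is a child of $I$ and
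$|r'-r|<L_J$, then $|t-r'|\le3L_J$, so $\xi_J(r')$ splits at $t$ by \eqref{xi}.
This gives the decomposition, and \eqref{incr} follows from the last formula in
\eqref{tree}.

By Lemma \ref{l-local}, wherever $\la>0$ we have
$$
Y=\Psi+\cR(\la\xi)-16(\cR\cR^*-\mathcal N)(\la z).
$$
Let $\Sigma\le\eta$. Then $\|\la z\|_\nu\le\sqrt\eta$ and
$\|\la\xi\|_\nu\le4\sqrt\eta$ by Lemma \ref{l-med}, and
$\|\Psi\|_\nu\le\sqrt\eta/4$ by \eqref{small}. So $\nu(\la|Y|^2)\le C\eta$.
Writing $x=\|\cR^*(\la z)\|_\nu$ we also get
$$
\nu(\la z\cdot Y)\le\frac\eta4+4\sqrt\eta\,x-16x^2+\frac\eta4\le\frac34\eta .
\qedhere
$$
\end{proof}

Mixing enters through the following lemma. For a vector $F$ in a Euclidean space
put $\tau F=F/\max(1,\|F\|)$. The map $\tau$ is odd and $1$-Lipschitz. Call a
pair of random vectors $(F,G)$ \emph{separated} if for some $t$ there are odd
random vectors $F'$ and $G'$, measurable with respect to $\cF_{\le t}$ and
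$\cF_{>t+n}$ respectively, such that
$\bE\min(1,\|F-F'\|+\|G-G'\|)\le3\eta^2$.

\begin{lm}\label{l-pair}
For a separated pair
\begin{gather}
|\bE\langle\tau F,\tau G\rangle|\le C\eta^2,\label{p1}\\
\bE\bigl(\|\tau F\|^2\|\tau G\|^2\bigr)\le
\bE\|\tau F\|^2\;\bE\|\tau G\|^2+C\eta^2,\label{p2}\\
\bE\|\tau F\|^2+\bE\|\tau G\|^2\le4\,\bE\|\tau(F+G)\|^2+C\eta^2.\label{p3}
\end{gather}
\end{lm}

\begin{proof}
In \eqref{p1} and \eqref{p2} we can replace $F,G$ by $F',G'$ at the cost of
$C\eta^2$. Then both follow from (A), since $\bE\tau F'=0$ by symmetry. To get
\eqref{p3}, note that
$\|\tau F+\tau G\|=\|\tau F-\tau(-G)\|\le2\|\tau(F+G)\|$, expand the square and
use \eqref{p1}.
\end{proof}

We will apply this lemma to all scales at once. Consider the Euclidean space of
arrays $F=(F_{I,r})$, $|r|\le4L_I$, with $\|F\|^2=\sum L_I^{-1}|F_{I,r}|^2$. Put
$$
\bY^\pm=\bigl(Y^\pm_{I,r}(0)\bigr),\qquad\bY=\bY^-+\bY^+=\bigl(Y_I(r)\bigr).
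$$
Let $\bZ^-$ have the entry $\avg_aZ(a,0)$ at those $(I,r)$ for which $0$ is an
admissible value of $b$, and zero entries elsewhere. Similarly, let $\bZ^+$ have
the entry $\avg_bZ(0,b)$ where $0$ is an admissible value of $a$. Then $\bZ^-$
is $\cF_{\le0}$-measurable and $\bZ^+$ is $\cF_{>0}$-measurable. The three pairs
\begin{equation}\label{pairs}
(\bY^-,\bY^+),\qquad(\bZ^-,\bY^+),\qquad(\bY^-,\bZ^+)
\end{equation}
are separated. Indeed, $n\le L_I$ for all $I$, and by \eqref{incr} and
\eqref{small} the distance from $\bY^+$ to $(Y^+_{I,r}(n))$ is at most
$3\gamma\sum_{t=1}^n|X_t|$. The distance from $\bY^-$ to $(Y^-_{I,r}(-n))$ is
estimated in the same way, and \eqref{gap} applies.

\begin{lm}\label{l-lower}
If $\Sigma\le\eta\le2^{-12}$, then $\bE\|\tau\bY^-\|^2\le C\eta$ and
$$
\nu(\la z\cdot Y)\ge\Sigma-C\eta^{9/8}.
$$
\end{lm}

\begin{proof}
We regard $\la$ also as a diagonal operator on arrays. By stationarity, any
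family $\Phi_{I,r}(t)$ compatible with the shift satisfies
\begin{equation}\label{transport}
\sum_I\frac1{L_I}\sum_{|t|\le4L_I}\bE\,\Phi_{I,0}(t)=
\bE\sum_I\frac1{L_I}\sum_{|r|\le4L_I}\Phi_{I,r}(0),
\end{equation}
provided that it is non-negative or integrable.

\emph{Step 1. Exceptional times.} We have $\bE\|\la^{1/2}\bY\|^2\le C\eta$ by
Lemma \ref{l-upper}, and $\bE\|\la^{1/2}\bZ^\pm\|^2\le\Sigma$ by
\eqref{transport}. On $\Omega_1$ the operator $\la$ is the identity. So
$\bE\|\tau\bY\|^2$ and $\bE\|\tau\bZ^\pm\|^2$ are at most $C\eta$. Now
\eqref{p3} gives $\bE\|\tau\bY^\pm\|^2\le C\eta$, and by \eqref{p2}
\begin{equation}\label{both}
\bE\bigl(\|\tau F\|^2\|\tau G\|^2\bigr)\le C\eta^2
\qquad\text{for each pair in \eqref{pairs}.}
\end{equation}
Let $N$ be the event that in at least one of these pairs both vectors have norm
greater than $1$. By \eqref{both}, $\bP(N)\le C\eta^2$. Call a time $t$
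\emph{exceptional} if $\one_N\circ T^t=1$.

Outside $N$ one of the vectors $\bY^\pm$ is not changed by $\tau$, so
$\|\la^{1/2}\bY^\pm\|\le\|\la^{1/2}\bY\|+\|\tau\bY^-\|+\|\tau\bY^+\|$ there.
Hence
\begin{equation}\label{offN}
\bE\,\one_{N^c}\|\la^{1/2}\bY^\pm\|^2\le C\eta .
\end{equation}
Omitting the indices $I,r$, put $y^\pm(t)=0$ for exceptional $t$ and
$y^\pm(t)=Y^\pm(t)$ for all other $t$. By \eqref{transport} and \eqref{offN},
\begin{equation}\label{y}
\nu\Bigl(\la\avg_{a,b}\bigl(|y^-(a)|^2+|y^-(b)|^2+|y^+(b)|^2\bigr)\Bigr)
\le C\eta .
\end{equation}

\emph{Step 2. Windows with many exceptional times.} Call $(I,r)$ \emph{spoiled}
if $[r-4L_I,r+4L_I]$ contains more than $\sqrt\eta\,L_I$ exceptional times. Let
$\la'=0$ at the spoiled points and $\la'=\la$ elsewhere. Let $H$ be the event
that for some integer $L\ge1$ the interval $[-8L,8L]$ contains more than
$\sqrt\eta\,L$ exceptional times. By the maximal ergodic inequality
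$\bP(H)\le C\eta^{3/2}$. Outside $H$ no point $(I,r)$ with $|r|\le4L_I$ is
spoiled.

By stationarity, the contribution of the scale $L$ to $\nu((\la-\la')q)$ equals
$$
\bE\,\frac{\la_S}L\sum_{r\in S}\ \sum_{I:\,L_I=L}q_I(r)\,
\one_{\{(I,r)\text{ is spoiled}\}}
$$
for any cell $S$ of length $L$. Averaging over $S\ni0$ and using Lemma
\ref{l-marks} (ii) we get
\begin{equation}\label{spoiled}
\nu((\la-\la')q)\le\bE\,\cM\one_H\le C\eta^{5/4},\qquad
\nu((\la-\la')|z||Y|)\le C\eta^{9/8}.
\end{equation}
The second estimate follows from the first by the Cauchy--Schwarz inequality.

\emph{Step 3. The other windows.} Let $\omega(a,b)=1$ if $a$ or $b$ is
exceptional, and $\omega(a,b)=0$ otherwise. If $(I,r)$ is not spoiled, then
$\avg\omega\le2\sqrt\eta\le1/32$. Each coordinate of each $Z(a,b)$ is bounded in
modulus by the same coordinate of $D$ at $L^2/16$ pairs or more. At least
$L^2/32$ of these pairs have $\omega=0$, and for them $D(a,b)=y^-(b)-y^-(a)$.
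Therefore
$$
\max_{a,b}|Z(a,b)|^2\le32\avg_{a,b}|y^-(b)-y^-(a)|^2 ,
$$
and \eqref{y} gives
\begin{equation}\label{badpairs}
\nu\Bigl(\la'\avg_{a,b}\omega|Z|^2\Bigr)\le C\eta^{3/2}.
\end{equation}
If $\omega(a,b)=0$, then $Y=y^-(a)+D(a,b)+y^+(b)$. So by Lemma \ref{l-med}, for
all pairs $(a,b)$,
$$
Z\cdot Y\ge|Z|^2+Z\cdot y^-(a)+Z\cdot y^+(b)
-\omega|Z|\bigl(|Y|+|Z|+|y^-(a)|+|y^+(b)|\bigr).
$$
We average over $a,b$, multiply by $\la'$ and apply $\nu$. The last term
contributes at most $C\eta^{5/4}$, by \eqref{badpairs}, \eqref{y} and the
Cauchy--Schwarz inequality. The two middle terms are rewritten by
\eqref{transport}. We obtain
\begin{equation}\label{almost}
\nu(\la'z\cdot Y)\ge\nu(\la'q)
+\bE\,\one_{N^c}\langle\la'\bZ^+,\bY^-\rangle
+\bE\,\one_{N^c}\langle\la'\bZ^-,\bY^+\rangle-C\eta^{5/4}.
\end{equation}

\emph{Step 4. The cross terms.} Let $(F,G)$ be the second or the third pair in
\eqref{pairs}, and put $\Pi=\|\tau F\|\,\|\tau G\|$. Let
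$\Omega_2=\Omega_1\setminus H$. On $\Omega_2$ the operator $\la'$ is the
identity, and $\bP(\Omega_2^c)\le C\eta$. We claim that
$$
\bigl|\one_{N^c}\langle\la'F,G\rangle-\langle\tau F,\tau G\rangle\bigr|
\le\Pi\Bigl(2\cdot\one_{\Omega_2^c}+\|\tau F\|+\|\tau G\|
+\one_{N^c}\bigl(\|\la^{1/2}F\|+\|\la^{1/2}G\|\bigr)\Bigr).
$$
If both $\|F\|$ and $\|G\|$ are at most $1$, the left side vanishes on
$\Omega_2\setminus N$ and is at most $2\Pi$ elsewhere. If $\|F\|>1\ge\|G\|$, then
$\Pi=\|G\|$, $\|\tau F\|=1$ and $|\langle\la'F,G\rangle|\le\|\la^{1/2}F\|\Pi$.
The case $\|G\|>1\ge\|F\|$ is symmetric. If both norms exceed $1$, we are on
$N$, and the left side is at most $1=\Pi$. Thus the claim holds except possibly
on $N$ in the first case, and it holds everywhere after $\Pi\one_N$ is added to
the right side.

By \eqref{both}, $\Pi$ has norm at most $C\eta$ in $L^2(\bP)$. By Step 1, the
expression in parentheses and $\one_N$ have norms at most $C\sqrt\eta$. Together
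with \eqref{p1} this shows that both cross terms in \eqref{almost} are
$O(\eta^{3/2})$. The lemma now follows from \eqref{almost} and \eqref{spoiled}.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{t-tree}]
If $\Sigma=\eta$, then Lemmas \ref{l-upper} and \ref{l-lower} give
$\eta-C\eta^{9/8}\le\frac34\eta$. We choose $\eta_K\le2^{-12}$ so small that
this is impossible.

Multiply all the $c_I$ by a number $x\in[0,1]$. The hypotheses are preserved,
and each $Q_S$ is multiplied by $x^2$. Given $X$, the probability that a cell is
alive is a finite product of continuous functions of the $Q_S$. So $\Sigma$
depends continuously on $x$. It vanishes at $x=0$ and never equals $\eta$. Hence
$\Sigma<\eta$ at $x=1$, and $\bP\{\|\bY^-\|>1\}\le C\eta$ by Lemma
\ref{l-lower}.

By \eqref{incr} the inner sum in \eqref{root} equals
$Y^-_{O,r}(\ell)-Y^-_{O,r}(0)$. So the event in \eqref{root} implies
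$\|\bY^-\circ T^\ell\|+\|\bY^-\|>2$, and \eqref{root} follows.
\end{proof}

\section{Proof of the implications $2\Rightarrow3$ and $2\Rightarrow1$}
\label{s-suff}

All sequences in this section are real, and $\|x\|_w^2=\int|\widehat x|^2w$.
Replacing $P(\theta)$ by $P(\theta)\overline{P(-\theta)}$, we can assume that
the polynomial in condition 2 has real coefficients. Then $|P|^2$ is even.

Let $k$ be supported in $\{t\ge0\}$, with $\widehat k\in L^1$ and
$|\arg\widehat k|\le\vartheta<\pi/2$, and put $w=\Re\widehat k$. Let $x,y$ be
finitely supported, with the support of $x$ strictly to the left of the support
of $y$. Then $\int\overline{\widehat k}\,\widehat x\,\overline{\widehat y}=0$,
and so
\begin{equation}\label{sector}
|\langle k*x,y\rangle|=2\Bigl|\int w\,\widehat x\,\overline{\widehat y}\Bigr|
=2\Bigl|\int(\Im\widehat k)\,\widehat x\,\overline{\widehat y}\Bigr|
\le2\tan\vartheta\,\|x\|_w\|y\|_w .
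\end{equation}
We produce such $k$ by the classical device of taking fractional powers of
analytic functions with positive real part.

\begin{lm}\label{l-major}
Let $u\ge0$ be even and belong to all $L^p$, $p<\infty$. Let $p_0\ge2$ and
$\e>0$. There is a sequence $k$ supported in $\{t\ge0\}$ such that
$w=\Re\widehat k$ satisfies
$$
w\ge u,\qquad\operatorname{ess\,inf}w>0,\qquad
|\arg\widehat k|\le\frac\pi{2p_0},\qquad
\|\widehat k\|_1\le2\|u\|_{p_0}+\e .
$$
Moreover, for every $\vartheta>0$ we can write $k=k'+k''$, with both terms
supported in $\{t\ge0\}$, where $\widehat k'\in C^\infty$, $\Re\widehat k'>0$
and $|\arg\widehat k''|\le\vartheta$.
\end{lm}

\begin{proof}
Let $p_m=p_0+m$. Approximate $u$ very closely in $L^{p_{m+1}}$ by an even
continuous function $\psi_m$, $m\ge0$, and put $\psi_{-1}=0$. Let $u_m$ be a
smooth even function slightly greater than $|\psi_m-\psi_{m-1}|$. In this way we
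get $u\le\sum u_m$ a.e.\ and $\sum\|u_m\|_{p_m}\le\|u\|_{p_0}+\e/2$.

Let $F_m$ be the power series in $e(-\theta)$ with real coefficients whose real
part is $u_m^{p_m}$. Put $\widehat k_m=\sqrt2\,F_m^{1/p_m}$. This function is
smooth, $|\arg\widehat k_m|\le\pi/(2p_m)\le\pi/4$, and
$\Re\widehat k_m\ge u_m$. Its mean is $\sqrt2\,\|u_m\|_{p_m}$, so
$\|\widehat k_m\|_1\le2\|u_m\|_{p_m}$. Take $k=\sum k_m$, and let $k'$ be a long
partial sum.
\end{proof}

\begin{proof}[Proof of $2\Rightarrow3$]
Apply the lemma to $u=|P|^2/f$. Let $x$ be supported in $\{t\le0\}$ and $y$ in
$\{t\ge n\}$. By \eqref{sector},
$$
2\Bigl|\int w\,\widehat x\,\overline{\widehat y}\Bigr|\le
\|x\|_2\|y\|_2\sum_{t\ge n}|k'(t)|+2\tan\vartheta\,\|x\|_w\|y\|_w .
$$
Since $w$ is bounded below, (C) shows that the Gaussian sequence with density
$w$ is strongly mixing. By Theorem \ref{t-HS}, $w=|P_1|^2e^{\varphi}$ with
$\varphi\in\mathrm{VMO}$. The function $|P_1|^{-2}=e^\varphi/w$ is integrable,
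so $P_1$ has no zeros on $\T$ and $\log w\in\mathrm{VMO}$. Finally,
$f\ge|P|^2/w$.
\end{proof}

To prove $2\Rightarrow1$ we add up independent sequences, each of which is zero
most of the time. This is a familiar way to build strongly mixing examples, see
for instance \cite{He}. The difficulty is to keep the spectrum of each term
below a given measurable function. For this we use a triangular version of the
parallel sum of matrices \cite{AD}.

\begin{lm}\label{l-block}
Let $g$ be even, $0<g<\infty$ a.e., and $1/g\in L^p$ for all $p<\infty$. Let
$0<\delta<1/2$. There is a centered strongly mixing stationary sequence with
$\alpha(1)\le4\delta$ whose spectral density $g'$ satisfies $g'\le g/2$ a.e., and
$g'\ge g/8$ outside a set of measure at most $\delta$.
\end{lm}

\begin{proof}
Put $\phi=\min(M,g/4)$, where $M$ is so large that $|\{g>4M\}|<\delta/2$. Let
$\phi_L$ be the Fej\'er means of $\phi$, and let
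$u_L=2g^{-1}\one_{\{\phi_L>g/2\}}$. Choose $p_0$ with
$\tan(\pi/(2p_0))\le\delta$. Since $\phi_L\to\phi$ a.e., we have
$\|u_L\|_{p_0}\to0$. Let $k$ and $w$ be given by Lemma \ref{l-major} for $u=u_L$
and $\e=1/L$. Then
\begin{equation}\label{kL}
\min(\phi_L,1/w)\le g/2,\qquad\|\widehat k\|_1\to0\quad\text{as }L\to\infty .
\end{equation}

\emph{The sequence.} Let $\zeta_s\in\{0,1\}$, $s\in\Z$, be independent, with
$\bP\{\zeta_s=1\}=\delta/L$. Call $[s,s+L)$ a \emph{block} if $\zeta_s=1$ and
$\zeta_{s+1}=\dots=\zeta_{s+L-1}=0$. This has probability $q/L$, where
$\delta/2\le q\le\delta$. The blocks are disjoint; let $\Gamma$ be their union.
Let $B$ be the block diagonal matrix on $\Gamma$ whose entries inside a block are
$q^{-1}\int e((s-t)\theta)\phi(\theta)\,d\theta$. Its blocks are positive
definite, and $\|B\|\le M/q$. Put
$$
G=B^{-1}+\bigl(k(s-t)\bigr)_{s,t\in\Gamma},\qquad
[v]^2:=\langle Gv,v\rangle=\langle B^{-1}v,v\rangle+\|v\|_w^2 .
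$$
The matrix $G$ is block lower triangular. So its sections $G_\Delta$ over finite
unions $\Delta$ of consecutive blocks are invertible, and their inverses are the
sections of a single matrix $G^{-1}$. Let $V$ be the symmetric part of $G^{-1}$.
We extend $V$ and $B$ by zero outside $\Gamma$. If $y$ is supported in $\Delta$,
and $v=G_\Delta^{-1}y$ or $v=(G_\Delta^*)^{-1}y$, then
\begin{equation}\label{V}
\langle Vy,y\rangle=\langle v,y\rangle=[v]^2 .
\end{equation}
So $V\ge0$. Let $X$ be, conditionally on $\zeta$, the centered Gaussian sequence
with covariance $V$. It is stationary. The conditional law of $X$ on an interval
depends only on the blocks that meet this interval.

\emph{The spectrum.} By \eqref{V} and the Cauchy--Schwarz inequality,
$\langle Vy,y\rangle\le\langle By,y\rangle$ and
$\langle Vy,y\rangle\le\|y\|_{1/w}^2$ for every finitely supported $y$ on $\Z$.
Also $\bE\langle By,y\rangle=\|y\|^2_{\phi_L}$. Hence $X$ has a spectral density
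$g'\le\min(\phi_L,1/w)\le g/2$.

For a single block $\Delta$ we have
$B_\Delta-G_\Delta^{-1}=B_\Delta(G_\Delta-B_\Delta^{-1})G_\Delta^{-1}$. The outer
factors have norm at most $M/q$, and the middle one has trace norm at most
$L\|\widehat k\|_1$. Therefore
$$
\int(\phi_L-g')=\frac qL\tr\bigl(B_\Delta-G_\Delta^{-1}\bigr)
\le\frac{M^2}q\|\widehat k\|_1 .
$$
By \eqref{kL}, $g'\to\phi$ in $L^1$ as $L\to\infty$. We fix $L$ so large that
$g'\ge g/8$ outside a set of measure at most $\delta$.

\emph{Mixing.} Fix $\zeta$. Let $\Gamma_-$ be the union of the blocks that meet
$\{t\le0\}$, let $\Gamma_+=\Gamma\setminus\Gamma_-$, and let $G_\pm$ be the
corresponding sections of $G$. For $y_\pm$ finitely supported in $\Gamma_\pm$ put
$v_-=G_-^{-1}y_-$ and $v_+=(G_+^*)^{-1}y_+$. These vectors are finitely
supported. The formula for the inverse of a triangular matrix and \eqref{V} give
\begin{equation}\label{cross}
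2\langle Vy_-,y_+\rangle=-\langle k*v_-,v_+\rangle,\qquad
\langle Vy_\pm,y_\pm\rangle=[v_\pm]^2 .
\end{equation}
By \eqref{sector}, the conditional correlation of $\langle X,y_-\rangle$ and
$\langle X,y_+\rangle$ is at most $\delta$.

Consider the event that $\zeta_s=0$ for $-L<s\le0$. It has probability at least
$1-\delta$. On this event the conditional laws of $(X_t)_{t\le0}$ and
$(X_t)_{t\ge1}$ depend on independent parts of $\zeta$. So, conditionally on
this event, $\alpha(1)\le\delta$ by (C). Without conditioning we get
$\alpha(1)\le4\delta$.

Now let $n>2L$. The conditional laws of $(X_t)_{t\le0}$ and $(X_t)_{t\ge n}$
again depend on independent parts of $\zeta$. Hence
$\alpha(n)\le\bE\rho_n(\zeta)$, where $\rho_n(\zeta)$ is the supremum of the above
correlations over all $y_-$ and all $y_+$ supported in $\{t\ge n\}$. It remains
to show that $\rho_n(\zeta)\to0$ for fixed $\zeta$.

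Take such vectors $y_\pm^{(n)}$ with $[v_\pm^{(n)}]\le1$. Let $\mathcal V$ be the
completion, in the norm $[\,\cdot\,]$, of the finitely supported vectors on
$\Gamma_+$. The form $\langle Gx,v\rangle$ is bounded on $\mathcal V$, because
$|\widehat k|\le2w$. For finitely supported $x\in\mathcal V$ and large $n$ we have
$\langle Gx,v_+^{(n)}\rangle=\langle x,y_+^{(n)}\rangle=0$. So a weak limit point
$v$ of the sequence $v_+^{(n)}$ satisfies $\langle Gx,v\rangle=0$ for all
$x\in\mathcal V$. Taking $x=v$ we get $v=0$.

Since $\|v\|_2^2\le(M/q)[v]^2$, it follows that $v_+^{(n)}\to0$ weakly in
$\ell^2$, and that the $v_-^{(n)}$ are bounded in $\ell^2$. Write $k=k'+k''$ as
in Lemma \ref{l-major}. The matrix $(k'(s-t))_{s\in\Gamma_+,\,t\in\Gamma_-}$ is
Hilbert--Schmidt, so $\langle k'*v_-^{(n)},v_+^{(n)}\rangle\to0$. By
\eqref{sector} the contribution of $k''$ to \eqref{cross} is at most
$2\tan\vartheta$. As $\vartheta$ is arbitrary, $\rho_n(\zeta)\to0$.
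\end{proof}

\begin{proof}[Proof of $2\Rightarrow1$]
Let $P=\widehat\beta$ and $g_0=f/|P|^2$. For $j\ge1$ apply Lemma \ref{l-block}
to $g_{j-1}$ with $\delta=2^{-j-1}$. Call the resulting sequence $X^{(j)}$, its
density $g'_j$ and its mixing coefficients $\alpha_j$, and put
$g_j=g_{j-1}-g_j'$. Since $g_j\ge g_{j-1}/2$, the induction can go on. Outside a
set of measure at most $2^{-j-1}$ we have $g_j\le\frac78g_{j-1}$. By the
Borel--Cantelli lemma $g_j\to0$ a.e., that is, $\sum g_j'=g_0$.

Take the $X^{(j)}$ independent. The series $X=\sum_j\beta*X^{(j)}$ converges in
$L^2$ to a stationary sequence with density $\sum|P|^2g_j'=f$. If $d$ is the
diameter of the support of $\beta$, then $\alpha(n+d)\le\sum_j\alpha_j(n)$ by
(B). Each term tends to $0$ and is at most $2^{1-j}$. So $X$ is strongly mixing.
\end{proof}

\section{Some examples}\label{s-ex}

Every even integrable density that is bounded below satisfies condition 2. So
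the covariances of the long memory model $f(\theta)=|1-e(\theta)|^{-2d}$,
$0<d<1/2$, are realized exactly by a strongly mixing sequence. The same is true
for an even positive step function with jumps. By Theorem \ref{t-HS} the
Gaussian sequences with these densities are not strongly mixing.

The Szeg\H o condition is not sufficient. The density $\exp(-|\theta|^{-1/2})$,
$|\theta|\le1/2$, satisfies it, but violates condition 2.

No single exponent $p$ in condition 2 is sufficient either. Let
$F=\{0\}\cup\{\pm2^{-j}:j\ge1\}$ and $f(\theta)=\dist(\theta,F)^a$, where
$0<a<1/p$. Then $f$ is continuous and $1/f\in L^p$. A non-zero trigonometric
polynomial cannot vanish at all points of $F$, so $|P|^2/f\notin L^{1/a}$. Thus
no stationary sequence with this density is strongly mixing.

Finally, a strongly mixing sequence can be bilaterally deterministic \cite{Br0}:
every finite block of it is a function of the remaining values. If the variance
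is finite and non-zero, this never happens with \emph{linear} functions. Indeed,
let $X$ be centered. By condition 2 the function $P/f$ belongs to
$L^2(f\,d\theta)$. It corresponds to a non-zero vector in the closed linear span
of the sequence, and this vector is orthogonal to all but finitely many $X_t$.

\end{document}
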